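\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Ht}{\mathsf{H}}
\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
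\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Filt}{\operatorname{\mathsf{Filt}}}
\newcommand{\fmod}{\operatorname{\mathsf{mod}}}
\newcommand{\Stab}{\operatorname{Stab}}

\begin{document}
\title[$t$-discreteness without silting objects]{Discreteness of $t$-structures without silting objects, and Stein stability spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adachi, Mizuno and Yang characterised $t$-discreteness for triangulated categories which belong to an ST-pair. We remove the ST-pair from their theorem. In particular, a Hom-finite triangulated category with one noetherian or artinian bounded heart is $t$-discrete if and only if all its bounded $t$-structures are algebraic. A chain condition is needed: we construct a Hom-finite category whose only bounded $t$-structure, up to shift, is not algebraic. We deduce that the stability space of any $t$-discrete category is empty or a contractible Stein manifold. The Stein property is proved for every component of every space of stability conditions with the support property.
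\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A bounded $t$-structure is \emph{algebraic} if its heart is a length category with finitely many simple objects. Starting with \cite{KV}, algebraic $t$-structures have been parametrised by silting objects in increasing generality, see \cite{KY,Fu}. Adachi, Mizuno and Yang \cite{AMY} determined when this accounts for all bounded $t$-structures. They work with an \emph{ST-pair} $(\C,\D)$, a pair of Hom-finite triangulated categories modelled on the perfect and the bounded derived category of a finite-dimensional algebra. Call $\D$ \emph{$t$-discrete} if only finitely many $t$-structures lie between a bounded $t$-structure and any of its shifts. By \cite[Theorem 7.1]{AMY}, this holds if and only if $\C$ is silting-discrete, if and only if every bounded $t$-structure on $\D$ comes from a silting object of $\C$, if and only if every bounded heart has a projective generator. Huang and Zhang \cite[Corollary 4.11]{HZ} recently gave a version for a single interval, for ST-pairs with a dg enhancement.

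The definition of $t$-discreteness makes sense in every triangulated category. An ST-pair, on the other hand, supplies from the outset
\begin{itemize}
\item[(1)] an algebraic $t$-structure, and
\item[(2)] silting mutation, which guarantees that its iterated simple tilts are algebraic.
\end{itemize}
In this paper we determine when $t$-discreteness forces (1) and (2). No silting object, ground field or enhancement is assumed in the following theorem.

\begin{theorem}[Theorem~\ref{main}]\label{intro1}
The following are equivalent for a triangulated category $\D$ which has a bounded $t$-structure.
\begin{itemize}
\item[(i)] All bounded $t$-structures on $\D$ are algebraic.
\item[(ii)] $\D$ is $t$-discrete, and some bounded heart is noetherian with all monic endomorphisms invertible, or artinian with all epic endomorphisms invertible.
\item[(iii)] $\D$ is $t$-discrete and has a stability condition.
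\item[(iv)] $\D$ has an algebraic $t$-structure, and all algebraic hearts have finitely many torsion classes.
\item[(v)] $K_0(\D)$ is free of finite rank, and some component of $\Stab_{K_0}(\D)$ consists of stability conditions with discrete phases.
\end{itemize}
\end{theorem}

The condition on endomorphisms in (ii) is automatic in a Hom-finite category. One might hope that for such categories $t$-discreteness alone is equivalent to (i). Part (b) of the next theorem shows that it is not. Part (c) sharpens the criterion of \cite{AMY} in its original setting.

\begin{theorem}\label{intro2}
Let $K$ be a field.
\begin{itemize}
\item[(a)] {\rm (Corollary~\ref{cor:homfinite})} A Hom-finite triangulated $K$-category with a noetherian or artinian bounded heart is $t$-discrete if and only if all its bounded $t$-structures are algebraic.
\item[(b)] {\rm (Theorem~\ref{thm:example})} If $K$ is not algebraic over a finite field, then there is a Hom-finite triangulated $K$-category which has exactly one bounded $t$-structure up to shift, and this $t$-structure is not algebraic.
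\item[(c)] {\rm (Corollary~\ref{cor:ST})} For an ST-pair $(\C,\D)$, the category $\C$ is silting-discrete as soon as the hearts occurring in a single component of $\Stab_{K_0}(\D)$ have projective generators.
\end{itemize}
\end{theorem}

We do not know whether an example as in (b) exists over a finite field, or among smooth and proper dg categories.

\smallskip
The main application in \cite{AMY}, which rests on \cite{QW}, is that the stability space of a silting-discrete ST-pair is contractible; see also \cite{PSZ}. Here too the ST-pair can be removed. Discreteness cannot be removed, see \cite{CHQY,No}. However, we add a complex-analytic conclusion which needs neither hypothesis.

\begin{theorem}\label{intro3}
Let $\D$ be any triangulated category.
\begin{itemize}
\item[(a)] {\rm (Corollary~\ref{cor:contractible})} If $\D$ is $t$-discrete, then $\Stab(\D)$ is empty or a contractible Stein manifold.
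\item[(b)] {\rm (Theorem~\ref{thm:stein})} Let $\Sigma$ be a component of the space of stability conditions with the support property with respect to a lattice of rank $n$. Then $\Sigma$ is a Stein manifold and $H_j(\Sigma;\ZZ)=0$ for $j\geq n$.
\end{itemize}
\end{theorem}

Several arguments have earlier models. Sections~\ref{ss:tilts} and~\ref{ss:intervals} are intrinsic versions of the mutation arguments in \cite{DIJ,AM,AMY,QW}; brick-finiteness for length categories is also studied in \cite{Se}. The limit argument in Section~\ref{ss:phases} adapts the proof in \cite{As} that a complete $g$-fan is finite. The descent used for Theorem~\ref{intro3}(b) is inspired by the attractor flows of \cite{De,KS}.

\subsection*{Notation and convention}
Throughout, $\D$ is a non-zero essentially small triangulated category with shift $[1]$. Subcategories are full and closed under isomorphisms, and objects are counted up to isomorphism. We write $\mathcal{X}*\mathcal{Y}$ for the class of objects $E$ with a triangle $X\to E\to Y\to X[1]$, where $X\in\mathcal{X}$ and $Y\in\mathcal{Y}$. The extension closure of an object $X$ is $\Filt(X)$. A \emph{brick} is an object whose endomorphism ring is a division ring. A triangulated $K$-category is \emph{of finite type} if $\bigoplus_j\Hom(X,Y[j])$ is finite-dimensional for all $X$ and $Y$. `Component' means connected component.

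\section{Preliminaries}

This section fixes notation for $t$-structures and stability conditions.

\subsection{$t$-structures and torsion classes}
For a $t$-structure $t=(\D_t^{\le0},\D_t^{\ge0})$ we denote the heart by $\Ht_t$, and by $t[m]$ the $t$-structure with aisle $\D_t^{\le -m}$. We write $s\le t$ if $\D_s^{\le0}\subseteq\D_t^{\le0}$, and $[s,t]$ for the corresponding interval. Thus $\D$ is $t$-discrete if and only if $[t[m],t]$ is finite for all bounded $t$ and all $m\geq 1$.

The elements of $[t[1],t]$ are the \emph{tilts} of $t$. By \cite{HRS} and \cite[Proposition 2.1]{Wo}, the assignment
\[
s\longmapsto(\cT,\cF)=(\Ht_t\cap\D_s^{\le0},\ \Ht_t\cap\D_s^{\ge1})
\]
is an order isomorphism from $[t[1],t]$ to the torsion pairs of $\Ht_t$, ordered by their torsion classes. We have $\D_s^{\le0}=\D_t^{\le-1}*\cT$, and $(\cF[1],\cT)$ is a torsion pair in $\Ht_s$.

In a noetherian abelian category, every class containing $0$ and closed under quotients and extensions is a torsion class. The smallest one containing $X$ is denoted by $\mathsf{T}(X)$. Its objects are filtered by quotients of $X$, so each non-zero object of $\mathsf{T}(X)$ receives a non-zero map from $X$.

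If $t$ is algebraic and $S\in\Ht_t$ is simple, the \emph{simple tilt} $\mu_St$ is the tilt given by the torsion pair $({}^\perp S,\Filt(S))$. It need not be algebraic.

\subsection{Stability conditions}
We follow \cite{Br}. Stability conditions $\sigma=(Z_\sigma,\cP_\sigma)$ are assumed to be locally finite, and $\Stab(\D)$ is the space of all of them. Each \emph{slice} $\cP_\sigma(\phi)$ is a length category whose simple objects are the stable objects of phase $\phi$. It is both a Serre subcategory and a torsion class of the heart $\cP_\sigma(\phi-1,\phi]$. The \emph{$t$-structure of $\sigma$} is the one with heart $\cP_\sigma(0,1]$. We say that $\sigma$ has \emph{discrete phases} if only finitely many slices with $\phi\in(0,1]$ are non-zero. The group $\RR$ acts continuously by \emph{rotation}: $a\cdot(Z,\cP)=(e^{-i\pi a}Z,\cP(\,\cdot+a))$.

Let $\Lambda=\ZZ^n$ carry the Euclidean norm and let $v\colon K_0(\D)\to\Lambda$ be a homomorphism. Suppose that $Z_\sigma$ is given by an element of $\Hom(\Lambda,\CC)=\CC^n$. For a non-zero $\sigma$-semistable object $E$ put
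\[
\rho_\sigma(E)=\frac{|Z_\sigma(E)|}{\|v(E)\|},\qquad\text{and let}\quad \delta(\sigma)=\inf_E\rho_\sigma(E).
\]
Then $\sigma$ has the \emph{support property} if $\delta(\sigma)>0$. Note that $|Z_\sigma(E)|\geq\delta(\sigma)$ for all such $E$. These stability conditions form a complex manifold $\Stab_\Lambda(\D)$, and $\cZ\colon\sigma\mapsto Z_\sigma$ is a local biholomorphism to $\CC^n$. When $v$ is an isomorphism we write $\Stab_{K_0}(\D)$.

Let $t$ be algebraic with $n$ simple objects. Then $K_0(\D)=\ZZ^n$, and every stability condition with $t$-structure $t$ has the support property. Any choice of values for the simple objects in the open upper half-plane defines such a stability condition. These form an open set $U_t\subseteq\Stab_{K_0}(\D)$, which is connected because $\cZ$ maps it homeomorphically onto a product of half-planes. Every stability condition with $t$-structure $t$ is moved into $U_t$ by a small rotation.

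\section{$t$-discreteness and algebraic $t$-structures}

Our main result is the following.

\begin{theorem}\label{main}
If $\D$ has a bounded $t$-structure, then the conditions {\rm(i)--(v)} of Theorem~\ref{intro1} are equivalent. When they hold, any bounded $t$-structure is obtained from any other by a shift and finitely many tilts.
\end{theorem}

The proof is prepared in Sections~\ref{ss:hearts}--\ref{ss:phases} and completed in Section~\ref{ss:proof}. We first record two consequences.

\begin{corollary}\label{cor:homfinite}
Assume that $\D$ is Hom-finite over a field and has a noetherian or artinian bounded heart. Then $\D$ is $t$-discrete if and only if all its bounded $t$-structures are algebraic.
\end{corollary}
\begin{proof}
In a finite-dimensional algebra, an element which can be cancelled on one side is invertible. So this is (i)$\Leftrightarrow$(ii).
\end{proof}

\begin{corollary}\label{cor:ST}
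Let $(\C,\D)$ be an ST-pair over $K$. Then $\C$ is silting-discrete if and only if there is a component $\Sigma$ of $\Stab_{K_0}(\D)$ such that $\cP_\sigma(0,1]$ has a projective generator for all $\sigma\in\Sigma$.
\end{corollary}
\begin{proof}
The `only if' part follows from \cite[Theorem 7.1]{AMY}. Conversely, let $\sigma\in\Sigma$. Write $\cP_\sigma(0,1]=\fmod A$ for a finite-dimensional algebra $A$. The Serre subcategory $\cP_\sigma(1)$ consists of the modules killed by some idempotent $e$, and there are constants $c,c'>0$ with
\[
\operatorname{Im}Z_\sigma(X)\geq c\dim Xe\qquad\text{and}\qquad |Z_\sigma(X)|\le c'\dim X
\]
for all modules $X$. If $X$ is semistable of phase $\phi\in(0,1)$, it has no non-zero submodule in $\cP_\sigma(1)$, so it embeds in $\Hom_K(Ae,Xe)$. Hence $\sin(\pi\phi)\geq c/(c'\dim A)$. Thus the phases of $\sigma$ do not accumulate at an integer. Applying this to all rotations of $\sigma$, we see that $\sigma$ has discrete phases. So (v) holds, $\D$ is $t$-discrete, and $\C$ is silting-discrete by \cite[Theorem 7.1]{AMY}.
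\end{proof}

\subsection{Hearts with finitely many torsion classes}\label{ss:hearts}

\begin{proposition}\label{prop:length}
Let $\cA$ be a noetherian abelian category in which monic endomorphisms are invertible. If $\cA$ has finitely many torsion classes, then it is a length category with finitely many bricks. In particular it has finitely many simple objects.
\end{proposition}
\begin{proof}
Suppose that some object is not of finite length. Since it is noetherian, it has a quotient $Z$ which is not of finite length, but all of whose proper quotients are. Every non-zero subobject of $Z$ has the same two properties, and in particular is not simple. So there is a chain $Z=Z_0\supsetneq Z_1\supsetneq\cdots$ of non-zero subobjects.

A non-zero map $Z_i\to Z_j$ has an image of infinite length, and is therefore monic. For $i<j$, composing it with the inclusion $Z_j\subsetneq Z_i$ would give a monic endomorphism which is not invertible. Thus $\Hom(Z_i,Z_j)=0$ and $Z_j\notin\mathsf{T}(Z_i)$ for $i<j$. The torsion classes $\mathsf{T}(Z_i)$ are then pairwise distinct, a contradiction. So $\cA$ is a length category.

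The rest is as in \cite{DIJ}. If $X$ is a brick and $W\in\mathsf{T}(X)$, then any non-zero map $W\to X$ is epic, because its image receives a non-zero map from $X$. Hence two bricks generating the same torsion class are quotients of each other, and so are isomorphic.
\end{proof}

\subsection{Simple tilts}\label{ss:tilts}
The next lemma takes the place of silting mutation. Let $u$ be algebraic and $S\in\Ht_u$ simple. Call $Y\in\Ht_u$ an \emph{$S$-extension} of a simple object $S'\not\simeq S$ if $\Hom(Y,S)=0$ and there is an exact sequence
\[
0\to M\to Y\to S'\to0\qquad\text{with } M\in\Filt(S).
\]

\begin{lemma}\label{lem:mutation}
\begin{itemize}
\item[(a)] Every proper subobject of $Y$ lies in $M$. Moreover, $Y$ is a brick, and $S$-extensions of non-isomorphic simple objects are Hom-orthogonal.
\item[(b)] If there are only finitely many $S$-extensions, then $\mu_Su$ is algebraic.
\end{itemize}
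\end{lemma}
\begin{proof}
(a) If $N\subseteq Y$ is not contained in $M$, then $Y/N$ is a quotient of $M$. It vanishes because $\Hom(Y,S)=0$. Consequently every non-zero quotient of $Y$ has $S'$ as a composition factor. This gives the orthogonality. It also shows that the image of a non-zero endomorphism of $Y$ is not contained in $M$, and so equals $Y$.

(b) For each $S'\not\simeq S$ choose an $S$-extension $Y_{S'}$ of maximal length. A non-split extension of $Y_{S'}$ by $S$ would be a longer one, so $\Hom(Y_{S'},S[1])=0$. Therefore $S[1]$ and the $Y_{S'}$ are Hom-orthogonal bricks in the heart $\Ht$ of $\mu_Su$. By \cite[1.2]{Ri}, their extension closure $\cW$ is an exact abelian subcategory of $\Ht$ in which they are the simple objects. The objects of $\D$ whose $\Ht$-cohomology lies in $\cW$ form a triangulated subcategory. It contains all simple objects of $\Ht_u$, so it is $\D$. Hence $\Ht=\cW$.
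\end{proof}

\begin{lemma}\label{lem:descent}
Let $t$ be algebraic and $w\in[t[1],t]$.
\begin{itemize}
\item[(a)] If $w\le s<u\le t$ and $u$ is algebraic, then $s\le\mu_Su$ for some simple object $S$ of $\Ht_u$ which lies in $\Ht_t$.
\item[(b)] Assume that all elements of $[w,t]$ obtained from $t$ by successive simple tilts are algebraic. Then either $[w,t]$ contains an infinite sequence of successive simple tilts starting at $t$, or $[w,t]$ is finite and all its elements are obtained from $t$ by successive simple tilts.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Since $u[1]\le t[1]\le s<u$, the class $\Ht_u\cap\D_s^{\geq1}$ is a non-zero torsion-free class of $\Ht_u$. It contains a simple object $S$, and hence $\Filt(S)$. So $s\le\mu_Su$. Moreover $S\in\D_u^{\le0}\cap\D_s^{\geq1}\subseteq\D_t^{\le0}\cap\D_t^{\geq0}$.

(b) The finite sequences of simple tilts in $[w,t]$ starting at $t$ form a finitely branching tree. If it has no infinite branch, then it is finite by K\"onig's lemma, and by (a) it reaches every element of $[w,t]$.
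\end{proof}

\begin{proposition}\label{prop:two}
Let $t$ be algebraic. Then $\Ht_t$ has finitely many torsion classes if and only if all tilts of $t$ are algebraic.
\end{proposition}
\begin{proof}
Assume that there are finitely many torsion classes and that some tilt $s$ is not algebraic. Let $u$ be minimal among the algebraic elements of $[s,t]$, and let $(\cT,\cF)$ be its torsion pair in $\Ht_t$. Choose $S$ as in Lemma~\ref{lem:descent}(a), so that $S\in\cT$. Let $Y\in\Ht_u$ be an $S$-extension, and consider its torsion subobject for the torsion pair $(\cF[1],\cT)$. By Lemma~\ref{lem:mutation}(a) this subobject is either $Y$, or contained in $M\in\cT$ and hence zero. So $Y[-1]$ or $Y$ is a brick of $\Ht_t$. By Proposition~\ref{prop:length} there are finitely many such $Y$. Thus $\mu_Su$ is algebraic by Lemma~\ref{lem:mutation}(b), contrary to the choice of $u$.

Conversely, assume that all tilts are algebraic. By Lemma~\ref{lem:descent}(b) it suffices to exclude an infinite sequence $t_0>t_1>\cdots$ of tilts of $t$. The intersection of their torsion classes is a torsion class, and it defines a tilt $s$ with $\D_s^{\le0}=\bigcap_k\D_{t_k}^{\le0}$. Since $s[1]<t_k[1]\le s$, the classes $\Ht_s\cap\D_{t_k}^{\le-1}$ form a descending chain of non-zero torsion classes of $\Ht_s$. Each contains one of the finitely many simple objects of $\Ht_s$, so some simple object lies in all of them. It then lies in $\Ht_s\cap\D_s^{\le-1}=0$, a contradiction.
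\end{proof}

\subsection{Longer intervals}\label{ss:intervals}

\begin{lemma}\label{lem:cover}
Let $t$ be algebraic.
\begin{itemize}
\item[(a)] Every bounded $t$-structure lies in $[t[m],t[-m]]$ for some $m\geq1$.
\item[(b)] For $m\geq1$ we have $[t[m],t]=\bigcup_{u\in[t[1],t]}[u[m-1],u]$.
\end{itemize}
Consequently, a non-empty set of algebraic $t$-structures which is closed under shifts and tilts contains all bounded $t$-structures.
\end{lemma}
\begin{proof}
(a) For bounded $s$, choose $m$ such that the simple objects of $\Ht_t$ lie in $\D_s^{\geq-m}\cap\D_s^{\le m}$. Then $\D_t^{\le-m}\subseteq\D_s^{\le0}$ and $\D_t^{\geq m}\subseteq\D_s^{\geq0}$.

(b) The inclusion `$\supseteq$' is clear. For $s\in[t[m],t]$ put
\[
\cT=\{X\in\Ht_t\mid X[m-1]\in\D_s^{\le0}\}.
\]
This class is closed under extensions, and under quotients because $\Ht_t[m]\subseteq\D_s^{\le0}$. Let $u$ be the corresponding tilt. Then $\D_u^{\le0}[m-1]=\D_t^{\le-m}*\cT[m-1]\subseteq\D_s^{\le0}$. If $X\in\D_s^{\le0}$, then its cohomology with respect to $t$ satisfies
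\[
H^0(X)[m-1]\in X[m-1]*\D_t^{\le-m-1}\subseteq\D_s^{\le0}.
\]
So $H^0(X)\in\cT$ and $X\in\D_u^{\le0}$. Hence $u[m-1]\le s\le u$.

The last assertion follows from (a) and (b) by induction on the length of the interval.
\end{proof}

Proposition~\ref{prop:two} and Lemma~\ref{lem:cover}(b) give the next result by induction on $m$. For ST-pairs with a dg enhancement it is contained in \cite[Corollary 4.11]{HZ}.

\begin{theorem}\label{thm:window}
Let $t$ be an algebraic $t$-structure and $m\geq1$. Then $[t[m],t]$ is finite if and only if all its elements are algebraic.
\end{theorem}

\subsection{Stability conditions with discrete phases}\label{ss:phases}

\begin{lemma}\label{lem:gap}
Assume that $\sigma$ has discrete phases and that $|Z_\sigma(E)|\geq c>0$ for all non-zero semistable objects $E$. Then $\cP_\sigma(0,1]$ is a length category.
\end{lemma}
\begin{proof}
Choose $0<\varepsilon<1/4$ such that no phase lies in $(0,2\varepsilon]$. The additive function $\operatorname{Im}(e^{-i\pi\varepsilon}Z_\sigma)$ is at least $c\sin(\pi\varepsilon)$ on every non-zero object of the heart.
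\end{proof}

\begin{proposition}\label{prop:component}
Let $\Sigma$ be a component of $\Stab_{K_0}(\D)$ all of whose points have discrete phases, and let $\cG$ be the set of their $t$-structures. Then $\cG$ consists of algebraic $t$-structures and is closed under shifts and tilts.
\end{proposition}
\begin{proof}
The elements of $\cG$ are algebraic by Lemma~\ref{lem:gap}, since $K_0(\D)$ has finite rank. The component $\Sigma$ is stable under rotation, so $\cG$ is closed under shifts and $U_t\subseteq\Sigma$ for $t\in\cG$.

First, \emph{$\cG$ is closed under simple tilts}. Let $t\in\cG$ and let $S\in\Ht_t$ be simple. Choose $\sigma\in U_t$ giving phase $1/4$ to $S$ and phase $1/2$ to the other simple objects. Then $\cP_\sigma(0,1/4]=\Filt(S)$, so $\mu_St$ is the $t$-structure of a rotation of $\sigma$.

Secondly, \emph{every slice $\cW$ of a point of $\Sigma$ has finitely many torsion classes}. We use induction on the number $r$ of simple objects of $\cW$, the case $r=0$ being trivial. The category $\cW$ is a Serre subcategory of $\Ht_t$ for some $t\in\cG$. Let $w$ be the tilt of $t$ with torsion-free class $\cW$. Then $[w,t]$ is in bijection with the torsion-free classes of $\cW$.

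Suppose that this set is infinite. By Lemma~\ref{lem:descent}(b) there is a sequence $t>t_1>t_2>\cdots$ in $[w,t]\cap\cG$. Let $(\cT_k,\cF_k)$ be the torsion pair of $t_k$. The length function of $\Ht_{t_k}$ gives a linear form on $K_0(\D)$ which is positive on the non-zero objects of $\cT_k$ and negative on those of $\cF_k$. Let $\theta_k$ be its restriction to $K_0(\cW)=\ZZ^r$, rescaled to have norm one. After passing to a subsequence, $\theta_k$ converges to some $\theta\neq0$.

Extend $\theta$ to $K_0(\D)$ by giving the remaining simple objects of $\Ht_t$ values which are $\QQ$-linearly independent modulo $\QQ\,\theta(K_0(\cW))$. Let $\ell$ be the length function of $\Ht_t$, and let $\tau\in U_t$ have central charge $-\theta+i\ell$. By the choice of the extension, $\cW'=\cP_\tau(1/2)$ is contained in $\cW$. Its simple objects are simple in an algebraic heart, so their classes are linearly independent. These classes lie in the kernel of $\theta$ on $\ZZ^r$. Hence the induction hypothesis applies to $\cW'$.

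As $\tau$ has discrete phases, there is $\varepsilon>0$ such that $\theta>\varepsilon\ell$ on the non-zero objects of $\cW^+=\cW\cap\cP_\tau(1/2,1)$ and $\theta<-\varepsilon\ell$ on those of $\cW^-=\cW\cap\cP_\tau(0,1/2)$. For large $k$ we have $|\theta_k-\theta|\le\varepsilon\ell$ on $\cW$. Since $\cW^+$ is closed under quotients and $\cW^-$ under subobjects, we get $\cW^+\subseteq\cT_k$ and $\cW^-\subseteq\cF_k$. The Harder--Narasimhan filtration now gives
\[
\cF_k=(\cF_k\cap\cW')*\cW^-.
\]
Here $\cF_k\cap\cW'$ is one of the finitely many torsion-free classes of $\cW'$. This contradicts the fact that the $\cF_k$ are distinct.

Finally, for $t\in\cG$ the heart $\Ht_t$ is itself a slice of a point of $U_t$. So $[t[1],t]$ is finite, and it is contained in $\cG$ by Lemma~\ref{lem:descent}(b) and the first step.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{ss:proof}

\begin{proof}
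(i)$\Rightarrow$(ii), (iii), (iv), (v): By Theorem~\ref{thm:window}, $\D$ is $t$-discrete. This gives (ii) and (iv), and also (iii) because the sets $U_t$ are non-empty. Distinct phases $\phi\in(0,1]$ of a stability condition give distinct torsion classes $\cP(\phi,1]$ of its heart. So all stability conditions have discrete phases, and (v) holds.

(ii)$\Rightarrow$(i): The given $t$-structure is algebraic by Proposition~\ref{prop:length} or its dual. Now apply Theorem~\ref{thm:window} and Lemma~\ref{lem:cover}(a).

(iii)$\Rightarrow$(ii): Let $(Z,\cP)$ be a stability condition. As above, it has discrete phases. The slice $\cP(\phi)$ is a length category, and is a Serre subcategory and a torsion class of $\cP(\phi-1,\phi]$. Hence each stable object $S$ of phase $\phi$ gives a torsion class $\Filt(S)$ of this heart. It follows that there are only finitely many stable objects up to shift. By Lemma~\ref{lem:gap}, $\cP(0,1]$ is a length category.

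(iv)$\Rightarrow$(i): By Proposition~\ref{prop:two}, the set of algebraic $t$-structures is closed under tilts. Apply Lemma~\ref{lem:cover}.

(v)$\Rightarrow$(i): Combine Proposition~\ref{prop:component} with Lemma~\ref{lem:cover}.

The last assertion of the theorem also follows from Lemma~\ref{lem:cover}.
\end{proof}

\section{A $t$-discrete category without algebraic $t$-structures}

We now show that the side conditions in Theorem~\ref{main}(ii) and (iii) cannot be omitted.

\begin{theorem}\label{thm:example}
Assume that $K^\times$ contains an element $p$ which is not a root of unity. Then there is a triangulated $K$-category $\D$ of finite type which has exactly one bounded $t$-structure up to shift, and whose heart is not a length category. In particular, $\D$ is $t$-discrete, but it has no algebraic $t$-structure and no stability condition.
\end{theorem}

Uniqueness will come from the following observation.

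\begin{lemma}\label{lem:local}
Let $t$ be a bounded $t$-structure such that $\Hom(X,Y)\neq0$ for all non-zero $X,Y\in\Ht_t$. Then every bounded $t$-structure is a shift of $t$.
\end{lemma}
\begin{proof}
Let $s$ be bounded, and let $X\in\D_s^{\le0}$ and $Y\in\D_s^{\geq1}$ be non-zero. With respect to $t$, let $a$ be the top cohomological degree of $X$ and $b$ the bottom degree of $Y$. Then
\[
\Hom(X,Y[b-a])=\Hom(H^aX,H^bY)\neq0,
\]
so $a<b$. Hence there is an integer $m$ with $\D_s^{\le0}\subseteq\D_t^{\le m}$ and $\D_s^{\geq1}\subseteq\D_t^{\geq m+1}$. This means $s=t[-m]$.
\end{proof}

The plan is to tie an object with an infinite descending chain to an object with an infinite ascending chain, so that neither can occur without the other.

\subsection{Point modules of the quantum plane}
Put $q=p^2$ and $R=K\langle x,y\rangle/(yx-qxy)$. We use left modules. Let $\mathfrak m=(x,y)$ and $k=R/\mathfrak m$. For $c\in p^\ZZ$ let $P_c=R/R(y-cx)$. It has a basis $e_0,e_1,\ldots$ with
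\[
xe_i=e_{i+1},\qquad ye_i=cq^ie_{i+1}.
\]
The normal element $x$ can be inverted, and $h=x^{-1}y$ satisfies $hx=qxh$. On $P_c[x^{-1}]$ the element $h$ is diagonal with the distinct eigenvalues $cq^i$, $i\in\ZZ$, so this is a simple $R[x^{-1}]$-module. Hence every non-zero submodule of $P_c$ contains some $e_j$, and is therefore one of the modules $x^iP_c\simeq P_{q^ic}$.

It follows that the modules with a finite filtration by $k$ and the $P_c$ form a Serre subcategory $\cA$ of the module category. Every non-zero object of $\cA$ has $k$ as a quotient. Let $\cE$ be the full subcategory of the derived category of $R$ formed by the bounded complexes with cohomology in $\cA$.

\begin{lemma}\label{lem:finitetype}
The category $\cE$ is of finite type.
\end{lemma}
\begin{proof}
As $k$ is the cone of $P_{qc}\to P_c$, the $P_c$ generate $\cE$. The complex $\RHom(P_c,P_{c'})$ is given by the action of $y-cx$ on $P_{c'}$, which is $e_i\mapsto(c'q^i-c)e_{i+1}$. At most one of these coefficients vanishes, so the kernel and cokernel are finite-dimensional.
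\end{proof}

Consider the exact functors $F_c(X)=K[h]_{(h-c)}\otimes_{K[h]}X[x^{-1}]$ from $R$-modules to vector spaces. For $X\in\cA$, the element $h$ acts locally finitely on $X[x^{-1}]$, and $F_c(X)$ is the generalised eigenspace for $c$. It is finite-dimensional, and $x$ maps it isomorphically onto $F_{qc}(X)$. So $X^{\rm odd}=\bigoplus_{c\in pq^\ZZ}F_c(X)$ is a direct summand of the module $X[x^{-1}]$. Put
\[
\cT=\{X\in\cA\mid X^{\rm odd}=0\},\qquad
\cF=\{X\in\cA\mid X\to X^{\rm odd}\text{ is injective}\}.
\]
We have $\Hom(\cT,\cF)=0$, and the natural map $X\to X^{\rm odd}$ has kernel in $\cT$ and image in $\cF$. So $(\cT,\cF)$ is a torsion pair. From now on $\cE$ carries the tilted $t$-structure, with heart $\cB=\cF[1]*\cT$. Since $F_1(\cF)=0=F_p(\cT)$, the functors
\[
\Phi=F_1,\qquad\Phi'=F_p[-1]
\]
from $\cE$ to $\cV=\Db(\fmod K)$ are $t$-exact.

\begin{lemma}\label{lem:ends}
If $Y\in\cB$ is non-zero and $\Phi Y\simeq\Phi'Y$, then $\Hom(Y,k)\neq0$ and $\Hom(k,Y)\neq0$.
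\end{lemma}
\begin{proof}
Take the exact sequence $0\to X[1]\to Y\to X'\to0$ in $\cB$ with $X\in\cF$ and $X'\in\cT$. If $\Phi Y=0=\Phi'Y$, then $X=0$ and $X'[x^{-1}]=0$. So $Y\in\Filt(k)$, and the claim is clear.

Otherwise both $X$ and $X'$ are non-zero. A quotient map $X'\to k$ gives $\Hom(Y,k)\neq0$. The module $X$ embeds in $X[x^{-1}]$, and the cokernel $C$ is non-zero because $xX\neq X$. Every element of $C$ is killed by a power of $\mathfrak m$: this holds for the cokernels of the localisation maps of $k$ and the $P_c$, and it passes to extensions. So $C$ contains $k$. As $X[x^{-1}]$ does not, we obtain $\Ext^1(k,X)\neq0$, and hence $\Hom(k,Y)\neq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:example}}

\begin{proof}
Regard $\cE$ and $\cV$ as $K$-linear stable $\infty$-categories, and form the equaliser of $\Phi$ and $\Phi'$. It is stable, since limits of stable $\infty$-categories along exact functors are stable \cite[Theorem 1.1.4.4]{Lu}. Let $\D$ be its homotopy category. An object is a pair $(Y,\varphi)$ with $Y\in\cE$ and an equivalence $\varphi\colon\Phi Y\to\Phi'Y$. Morphisms are computed by fibre sequences
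\begin{equation}\label{eq:fibre}
\RHom\bigl((Y_1,\varphi_1),(Y_2,\varphi_2)\bigr)\to\RHom_\cE(Y_1,Y_2)\to\RHom_K(\Phi Y_1,\Phi'Y_2).
\end{equation}
By Lemma~\ref{lem:finitetype}, $\D$ is of finite type.

The pairs with $Y\in\cE^{\le0}$ and those with $Y\in\cE^{\geq0}$ form a bounded $t$-structure on $\D$. Indeed, $\Phi$ and $\Phi'$ commute with truncation, so truncation triangles lift to $\D$. If $Y_1\in\cE^{\le0}$ and $Y_2\in\cE^{\geq1}$, then the last two terms of \eqref{eq:fibre} have cohomology in positive degrees only, and so does the first.

Let $\Ht$ be the heart and $L=(k,0)\in\Ht$. By \eqref{eq:fibre}, morphisms to and from $L$ are the same as in $\cE$. By Lemma~\ref{lem:ends}, every non-zero object of $\Ht$ has non-zero maps to and from $L$. Applying this to subobjects of the brick $L$ shows that $L$ is simple. It is then the only simple object of $\Ht$, and it is both a subobject and a quotient of every non-zero object. By Lemma~\ref{lem:local}, the $t$-structure is unique up to shift.

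The exact functor $(Y,\varphi)\mapsto\Phi Y$ on $\Ht$ vanishes on $L$, hence on all objects of finite length. For $Y=P_1\oplus P_p[1]$ we have $\Phi Y\simeq K\simeq\Phi'Y$. Thus $Y$ underlies an object of $\Ht$ which is not of finite length. Finally, $\D$ has no stability condition by Theorem~\ref{main}.
\end{proof}

Two simpler examples complete the picture.

\begin{example}
\begin{itemize}
\item[(1)] The condition on endomorphisms in (ii) is needed. Let $\mathcal O=K[[x]]$. Every object of $\Db(\fmod\mathcal O)$ is a direct sum of shifts of $\mathcal O$ and the $\mathcal O/x^i$. An aisle contains $(\mathcal O/x^i)[j]$ if and only if it contains $K[j]$, so it is determined by the shifts of $\mathcal O$ and $K$ which it contains. Thus this category is $t$-discrete. Its standard heart is noetherian but not artinian.
\item[(2)] The bounded derived category of finite-dimensional nilpotent $K[x]$-modules satisfies (i), by Lemma~\ref{lem:local}. None of its bounded hearts has a projective generator, so it belongs to no ST-pair. This is why projective generators do not appear in Theorem~\ref{main}.
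\end{itemize}
\end{example}

\section{Stein stability spaces}

In this section $\D$ is arbitrary. Fix $v\colon K_0(\D)\to\Lambda=\ZZ^n$ and a component $\Sigma$ of $\Stab_\Lambda(\D)$. Then $\cZ\colon\Sigma\to\CC^n$ is a \emph{Riemann domain}, that is, a local biholomorphism from a connected Hausdorff complex manifold. Its \emph{boundary distance} $d(\sigma)$ is the supremum of all $r$ such that $\cZ$ has a continuous section through $\sigma$ over the Hermitian ball of radius $r$ around $Z_\sigma$.

\begin{theorem}\label{thm:stein}
\begin{itemize}
\item[(a)] We have $d(\sigma)=\delta(\sigma)$ for all $\sigma\in\Sigma$.
\item[(b)] The function $-\log\delta$ is continuous and plurisubharmonic.
\item[(c)] $\Sigma$ is a Stein manifold, and $H_j(\Sigma;\ZZ)=0$ for $j\geq n$.
\end{itemize}
\end{theorem}

We use the following three results.
\begin{itemize}
\item[(1)] (\cite[Proposition A.5]{BMS}) Let $Q$ be a quadratic form on $\Lambda_\RR$ which is negative definite on $\ker Z_\sigma$ and non-negative on the classes of $\sigma$-semistable objects. Let $U$ be the component containing $Z_\sigma$ of the set of central charges on whose kernel $Q$ is negative definite. Then the component of $\cZ^{-1}(U)$ containing $\sigma$ is a covering of $U$, and at each of its points $Q$ is non-negative on the classes of semistable objects.
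\item[(2)] (Oka \cite{Ok}, see also \cite[Chapter 2]{JP}) A Riemann domain over $\CC^n$ on which $-\log d$ is plurisubharmonic is Stein.
\item[(3)] (\cite{AF}) A Stein manifold of dimension $n$ has no integral homology in degrees above $n$.
\end{itemize}

Parts (b) and (c) of the next lemma are standard.

\begin{lemma}\label{lem:stab}
Let $\sigma\in\Sigma$ and let $E\in\D$ be non-zero.
\begin{itemize}
\item[(a)] We have $d(\sigma)\geq\delta(\sigma)$, and $\delta$ has a positive lower bound on each compact subset of $\Sigma$.
\item[(b)] The locus where $E$ is semistable is closed. The locus where $E$ is stable is open.
\item[(c)] If $E$ is $\sigma$-semistable but not stable, then there is a $\sigma$-stable object $E'$ with
\[
\rho_\sigma(E')\le\rho_\sigma(E)\qquad\text{and}\qquad|Z_\sigma(E')|\le|Z_\sigma(E)|-\delta(\sigma).
\]
In particular, $\delta(\sigma)$ is the infimum of $\rho_\sigma$ over the stable objects.
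\end{itemize}
\end{lemma}
\begin{proof}
(a) Apply (1) to $Q(w)=|Z_\sigma(w)|^2-\delta(\sigma)^2\|w\|^2$. The set $U$ contains the open ball of radius $\delta(\sigma)$ around $Z_\sigma$, so there is a section through $\sigma$ over this ball. For $\tau$ on the section, the non-negativity of $Q$ gives $\delta(\tau)\geq\delta(\sigma)-\|Z_\tau-Z_\sigma\|$.

(b) The extremal phases of $E$ depend continuously on $\sigma$, which gives the first claim. Suppose that $E$ is $\sigma$-stable of phase $\phi$, but is not $\tau_k$-stable for a sequence $\tau_k\to\sigma$. Then there are $\varepsilon_k\to0$ and triangles $A_k\to E\to B_k\to A_k[1]$ with non-zero
\[
A_k,B_k\in\cP_{\tau_k}[\phi-\varepsilon_k,\phi+\varepsilon_k]\subseteq\cP_\sigma[\phi-2\varepsilon_k,\phi+2\varepsilon_k].
\]
For large $k$, each $\sigma$-semistable factor $F$ of $A_k$ or $B_k$ satisfies $\cos(2\pi\varepsilon_k)|Z_\sigma(F)|\le|Z_\sigma(E)|$. By the support property, only finitely many classes $v(F)$ occur. So for large $k$ all these factors have phase exactly $\phi$. Then $A_k,B_k\in\cP_\sigma(\phi)$, contradicting the stability of $E$.

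(c) The stable factors $E_1,\ldots,E_l$ of $E$, where $l\geq2$, satisfy $\sum|Z_\sigma(E_i)|=|Z_\sigma(E)|$ and $\sum\|v(E_i)\|\geq\|v(E)\|$. Take for $E'$ a factor which minimises $\rho_\sigma$.
\end{proof}

Both (a) and (b) of the theorem are proved by the same descent. We follow a stable object, without increasing its (weighted) mass, until it decays. Passing to a factor then lowers the mass by a fixed amount, and this cannot go on forever.

\begin{proof}[Proof of Theorem~\ref{thm:stein}]
(a) In view of Lemma~\ref{lem:stab}(a), suppose that $\delta(\sigma)<r<d(\sigma)$. Let $B\subseteq\Sigma$ be the lift through $\sigma$ of the closed ball of radius $r$, and let $c>0$ be a lower bound for $\delta$ on $B$. Consider the pairs $(\tau,E)$ such that $\tau\in B$, the object $E$ is $\tau$-stable, and
\begin{equation}\label{eq:ball}
\|Z_\tau-Z_\sigma\|+\rho_\tau(E)\le r.
\end{equation}
There is such a pair with $\tau=\sigma$.

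Given a pair, note that $\rho_\tau(E)$ is the distance from $Z_\tau$ to the hyperplane $\{Z\mid Z(E)=0\}$. Move along the segment from $Z_\tau$ to the nearest point of this hyperplane. The left-hand side of \eqref{eq:ball} does not increase, so the segment lifts to $B$. Meanwhile $|Z(E)|$ decreases to $0$, so $E$ is not semistable at the end. By Lemma~\ref{lem:stab}(b) there is a first point $\tau'$ at which $E$ is not stable, and $E$ is semistable there. Lemma~\ref{lem:stab}(c) yields a new pair $(\tau',E')$ with
\[
|Z_{\tau'}(E')|\le|Z_\tau(E)|-c.
\]
Repeating this makes the left-hand side negative, a contradiction.

(b) The boundary distance of a Riemann domain is continuous, so $\delta$ is continuous by (a). Let $\Delta\subseteq\Sigma$ be a lift of a closed disc in a complex line. Let $f$ be a continuous function on $\Delta$, harmonic in the interior, with $-\log\delta\le f$ on $\partial\Delta$. We must show that $-\log\delta\le f$ on $\Delta$.

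Suppose not. Then there is a pair $(\tau,E)$ such that $\tau\in\Delta$, the object $E$ is $\tau$-stable, and
\begin{equation}\label{eq:disc}
\rho_\tau(E)\,e^{f(\tau)}<1.
\end{equation}
Given such a pair, let $\Omega$ be the set of interior points of $\Delta$ at which $E$ is stable. It is open, and it contains $\tau$ because no semistable object satisfies \eqref{eq:disc} on $\partial\Delta$. On $\overline\Omega$ the object $E$ is semistable, so $Z(E)\neq0$. Hence $g=\log|Z(E)|+f$ is continuous on $\overline\Omega$ and harmonic on $\Omega$.

By the minimum principle there is $\tau'\in\overline\Omega\setminus\Omega$ with $g(\tau')\le g(\tau)$. Then $E$ satisfies \eqref{eq:disc} at $\tau'$, so $\tau'\notin\partial\Delta$. Therefore $E$ is semistable but not stable at $\tau'$. Lemma~\ref{lem:stab}(c) yields a new pair $(\tau',E')$ with
\[
|Z_{\tau'}(E')|\,e^{f(\tau')}\le|Z_\tau(E)|\,e^{f(\tau)}-\min_\Delta(\delta e^f).
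\]
The minimum is positive, so repetition again gives a contradiction.

(c) By (a), (b) and (2), $\Sigma$ is Stein. The subgroup $2\ZZ$ of the rotation group preserves $\cZ$ and acts isometrically on slicings, and its non-zero elements move every slicing by at least $2$. So $\Sigma\to\Sigma'=\Sigma/2\ZZ$ is a covering of Riemann domains. It preserves the boundary distance, because balls are simply connected. Hence $\Sigma'$ is Stein as well. Since the action of $2\ZZ$ extends to $\RR$, the space $\Sigma'$ is homotopy equivalent to
\[
(\Sigma\times\RR)/2\ZZ\cong\Sigma\times(\RR/2\ZZ).
\]
Thus $H_j(\Sigma;\ZZ)$ is a direct summand of $H_{j+1}(\Sigma';\ZZ)$, which vanishes for $j\geq n$ by (3).
\end{proof}

We finish by combining this with Theorem~\ref{main}.

\begin{corollary}\label{cor:contractible}
If $\D$ is $t$-discrete, then $\Stab(\D)$ is empty or a contractible Stein manifold.
\end{corollary}
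\begin{proof}
Assume that $\Stab(\D)$ is non-empty. By Theorem~\ref{main}, all bounded $t$-structures are algebraic and their hearts have finitely many torsion classes. They are all connected by tilts, since $t[1]$ is a tilt of $t$. In particular $\Stab(\D)=\Stab_{K_0}(\D)$.

Qiu and Woolf consider a connected component of the tilting poset whose members are algebraic and have finitely many torsion classes. They prove that the stability conditions with $t$-structure in such a component form a contractible component of the stability space \cite[Lemma 4.3 and Theorem 4.9]{QW}. Hence $\Stab(\D)$ is contractible. It is Stein by Theorem~\ref{thm:stein}.
\end{proof}

By Theorem~\ref{thm:example}, the empty case occurs even for categories of finite type with a bounded $t$-structure.

\end{document}
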